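\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Random sets and low-discrepancy sets]{A short proof that random sets are close to low-discrepancy sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov and Vershynin proved that an $n$-point sample from any probability measure on $\R^d$ can be brought to star discrepancy $O_d(\log^{3d/2+1}(2n)/m)$ by moving $m$ points on average. We give a short, self-contained proof, which also lowers the exponent to $d+1$. The sample is read once, and each point is redrawn with probability $m/n$ from a linearly tilted copy of the measure. The analysis is one induction on an exponential moment.
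\end{abstract}

\maketitle

\section{Main results}

Independent samples are irregular, but when their distribution is known, most of the irregularity can be repaired by moving a few points \cite{SV}. We show that a simple feedback rule carries out the repair for every distribution.

\subsection{Star discrepancy of a sample}

Let $\mu$ be a Borel probability measure on $\R^d$. Given points $Y_1,\ldots,Y_n\in\R^d$, write
\[
\mu_n^Y(B)=\frac1n\sum_{i=1}^n\one_B(Y_i).
\]
Their \emph{star discrepancy} is $\sup_B\abs{\mu_n^Y(B)-\mu(B)}$. Here and below, $\sup_B$ runs over the lower orthants $B=(-\infty,t_1]\times\cdots\times(-\infty,t_d]$. For an iid sample from $\mu$, this quantity is typically of order $n^{-1/2}$. Throughout, $\log$ is the natural logarithm and
\[
L\coloneqq\lceil\log_2(2n)\rceil .
\]

\subsection{Main result}

\begin{theorem}[Repairing a random sample]\label{thm:main}
Let $\mu$ be any Borel probability measure on $\R^d$, let $X_1,\ldots,X_n$ be independent with law $\mu$, and let $0<m\le n$. There is a randomized algorithm, depending on $\mu$, which turns this sample into points $Y_1,\ldots,Y_n\in\R^d$ satisfying
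\[
\E\#\{i:Y_i\ne X_i\}\le m
\qquad\text{and}\qquad
\E\sup_B\abs*{\mu_n^Y(B)-\mu(B)}\le\frac{50\,d\,L^{d+1}}{m}.
\]
Both expectations include the random choices of the algorithm.
\end{theorem}

Since $1\le L\le3\log(2n)$, the discrepancy bound is at most $C^d\log^{3d/2+1}(2n)/m$ with an absolute constant $C$. So Theorem~\ref{thm:main} contains the main theorem of Smirnov and Vershynin \cite[Theorem~1.1]{SV} for all $\mu$, $d$, $n$ and $m$. In addition, the algorithm is online: it fixes $Y_k$ before reading $X_{k+1}$.

\subsection{Prior work}

The proof in \cite{SV} starts from a partial coloring theorem based on Fisher information \cite{SV-Fisher} and iterates it to get a full coloring. It then embeds the sample in one of size about $n^2$ and halves the latter repeatedly, by a randomized form of Beck's transference principle. Further steps correct the cardinality, pass from Bernoulli to fixed-size sampling, and return to $\mu$ by VC theory. None of these steps is needed here.

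For the uniform measure on $[0,1]^d$, Dwivedi, Feldheim, Gurel-Gurevich and Ramdas \cite{DFGR} introduced the idea of biasing each new point against the current Haar discrepancies. The closest work to the present one is that of Ezeunala, Jha and Jiang \cite[Theorem~1.3]{EJJ}. They make the bias linear in those discrepancies, and select $n$ out of $(1+\varepsilon)n$ uniform points with star discrepancy $O_{d,\varepsilon}(\log^{d+1}(n)/n)$. Thus linear feedback and the exponent $d+1$ are already known for the uniform measure. They point out that the Haar functions cease to be orthogonal for other measures. Our observation is that linear feedback needs no orthogonality.

Better bounds are known in special cases: $O(1/m)$ for $d=1$ \cite{SV-line}, and the exponent $d-1/2$ for $m=n$ \cite{ABN}. For the related problem of matching two samples to each other, see \cite{SV-two,Lei}.

\subsection{Mean-zero walks}

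Theorem~\ref{thm:main} comes from a statement with no geometry in it: a random walk with bounded, mean-zero steps can be confined by redrawing a small fraction of the steps.

\begin{theorem}[Confining a walk]\label{thm:walk}
Let $X_1,\ldots,X_n$ be independent with law $\mu$. Let $U$ be a finite subset of the Euclidean unit ball of $\R^D$, and let $v\colon\R^d\to U$ be a Borel map with $\int v\,d\mu=0$. For any $0<\delta\le1$ and $T\ge1$, there is a randomized algorithm producing $Y_1,\ldots,Y_n$ such that $\Prob\{Y_i\ne X_i\}\le\delta$ for each $i$, and
\begin{equation}\label{eq:walk}
\Prob\Big\{\max_{u\in U}\Big|\sum_{i=1}^n\ip{u}{v(Y_i)}\Big|>T\Big\}\le 2n\abs{U}\,e^{-\delta T/8}.
\end{equation}
\end{theorem}

\subsection{About the proof}

In \S\,\ref{sec:walk} we prove Theorem~\ref{thm:walk} by tilting the law of each step linearly against the current position $s$. This creates a drift proportional to $-\Sigma s$, where $\Sigma$ is the covariance matrix of a step. We know nothing about the small eigenvalues of $\Sigma$, so the drift may be very weak in some directions. But the noise is governed by the same matrix and is equally weak in those directions, and $\Sigma$ cancels from the estimate.

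This cancellation is the mechanism of the self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}, which chooses signs for given vectors. Dwivedi and Mackey \cite[Theorem~3]{DM} analyze such a walk by induction on exponential moments, as we do. We run the argument with an arbitrary mean-zero step in place of a random sign. It then applies to $\mu$ directly, and no coloring has to be converted into a sample.

In \S\,\ref{sec:main} we deduce Theorem~\ref{thm:main} using two standard devices: the quantile grid from the proof of the Glivenko--Cantelli theorem, and the dyadic decomposition written as a factorization, in the spirit of \cite{MNT}. Both are proved in full. No result from the references is used.

\section{Resampling with feedback}\label{sec:walk}

We first describe the algorithm of Theorem~\ref{thm:walk}. Put
\[
K\coloneqq\big\{s\in\R^D:\ \abs{\ip{u}{s}}\le T\text{ for all }u\in U\big\}.
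\]
Since $v$ takes values in $U$ and has mean zero, every $s\in K$ defines a probability measure
\[
d\mu_s(x)\coloneqq\Big(1-\frac{\ip{s}{v(x)}}{T}\Big)\,d\mu(x).
\]
Write $S_k=v(Y_1)+\cdots+v(Y_k)$, with $S_0=0$. Let $\cE_k$ be the event that $S_j\in K$ for all $j<k$. It is determined by $Y_1,\ldots,Y_{k-1}$. For $k=1,\ldots,n$, do the following, using fresh randomness.

\begin{quote}
\emph{Toss a coin that shows heads with probability $\delta$. If it shows heads and $\cE_k$ holds, draw $Y_k$ from $\mu_{S_{k-1}}$. Otherwise set $Y_k=X_k$.}
\end{quote}

Both $X_k$ and the coin are independent of $Y_1,\ldots,Y_{k-1}$. Hence, on $\cE_k$, the conditional law of $Y_k$ given these points is $(1-\delta)\mu+\delta\mu_{S_{k-1}}$. Its density with respect to $\mu$ is
\begin{equation}\label{eq:density}
p_k(x)=1-\lambda\ip{S_{k-1}}{v(x)}\in[0,2],
\qquad\text{where }\lambda\coloneqq\delta/T\le1 .
\end{equation}

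\begin{lemma}[Exponential moments]\label{lem:mgf}
For every $0\le k\le n$ and every $\theta\in\R^D$ with $\norm{\theta}_2\le1$,
\[
\E\big[e^{\ip{\theta}{S_k}}\one_{\cE_k}\big]\le\exp\big(2\norm{\theta}_2^2/\lambda\big).
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$ and set
\[
\Sigma\coloneqq\int vv^{\mathsf T}d\mu,
\qquad
\sigma^2\coloneqq\ip{\Sigma\theta}{\theta}=\int\ip{\theta}{v}^2d\mu,
\qquad
\theta'\coloneqq\theta-\lambda\Sigma\theta .
\]
As $\norm{v}_2\le1$, the eigenvalues of $\Sigma$ lie in $[0,1]$. So $\norm{\Sigma\theta}_2^2\le\sigma^2$, and
\begin{equation}\label{eq:contraction}
\norm{\theta'}_2^2\le\norm{\theta}_2^2-2\lambda\sigma^2+\lambda^2\sigma^2\le\norm{\theta}_2^2-\lambda\sigma^2 .
\end{equation}
In particular, the induction hypothesis applies to $\theta'$.

Recall that $e^z\le1+z+z^2$ for $\abs{z}\le1$. By \eqref{eq:density} and $\int v\,d\mu=0$, on $\cE_k$ we have
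\begin{align*}
\E\big[e^{\ip{\theta}{v(Y_k)}}\,\big|\,Y_1,\ldots,Y_{k-1}\big]
&\le1+\int\ip{\theta}{v}\,p_k\,d\mu+\int\ip{\theta}{v}^2p_k\,d\mu\\
&\le1-\lambda\ip{\Sigma\theta}{S_{k-1}}+2\sigma^2\\
&\le\exp\big(-\lambda\ip{\Sigma\theta}{S_{k-1}}+2\sigma^2\big).
\end{align*}
Multiply by $e^{\ip{\theta}{S_{k-1}}}\one_{\cE_k}$ and take expectations. Using $\cE_k\subset\cE_{k-1}$, then the induction hypothesis, and then \eqref{eq:contraction}, we get
\begin{align*}
\E\big[e^{\ip{\theta}{S_k}}\one_{\cE_k}\big]
&\le e^{2\sigma^2}\,\E\big[e^{\ip{\theta'}{S_{k-1}}}\one_{\cE_{k-1}}\big]\\
&\le\exp\big(2\sigma^2+2\norm{\theta'}_2^2/\lambda\big)
\le\exp\big(2\norm{\theta}_2^2/\lambda\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
A point moves only when its coin shows heads, so $\Prob\{Y_i\ne X_i\}\le\delta$.

The event in \eqref{eq:walk} is $\{S_n\notin K\}$. If it occurs, let $k\in\{1,\ldots,n\}$ be the first index with $S_k\notin K$. Then $\cE_k$ holds and $\ip{u}{S_k}>T$ for some $u\in U\cup(-U)$. For fixed $k$ and $u$, Markov's inequality and Lemma~\ref{lem:mgf} with $\theta=\delta u/4$ give
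\[
\Prob\big(\cE_k\cap\{\ip{u}{S_k}>T\}\big)
\le\exp\Big(-\frac{\delta T}{4}+\frac{\delta^2}{8\lambda}\Big)=e^{-\delta T/8}.
\]
There are at most $2n\abs{U}$ pairs $(k,u)$, and \eqref{eq:walk} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to choose $v$ and $U$. We reduce to finitely many orthants, and then write their indicators as inner products of short vectors.

Fix a coordinate and let $\nu$ be the corresponding marginal of $\mu$. Put $q_0=-\infty$, $q_n=+\infty$, and $q_i=\min\{t:\nu((-\infty,t])\ge i/n\}$ for $0<i<n$. The \emph{grid half-lines} of this coordinate are
\[
H_i^-\coloneqq\{x\in\R:x\le q_i\},
\qquad
H_i^+\coloneqq\{x\in\R:x<q_{i+1}\},
\qquad 0\le i<n .
\]
There are at most $2n$ of them, they are totally ordered by inclusion, and they include $\varnothing$ and $\R$. Whether or not $\nu$ has atoms,
\begin{equation}\label{eq:quantiles}
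\nu(H_i^-)\ge i/n
\qquad\text{and}\qquad
\nu(H_i^+)\le(i+1)/n .
\end{equation}
Let $\cG$ be the family of products of $d$ grid half-lines, one for each coordinate. Then $\abs{\cG}\le(2n)^d$.

\begin{lemma}[Approximation]\label{lem:grid}
For any points $Y_1,\ldots,Y_n\in\R^d$,
\[
\sup_B\abs*{\mu_n^Y(B)-\mu(B)}\le\max_{G\in\cG}\abs*{\mu_n^Y(G)-\mu(G)}+\frac dn .
\]
\end{lemma}

\begin{proof}
Given $t\in\R$, choose $i$ with $q_i\le t<q_{i+1}$. Then $H_i^-\subset(-\infty,t]\subset H_i^+$, and $\nu(H_i^+\setminus H_i^-)\le1/n$ by \eqref{eq:quantiles}. Doing this in every coordinate of a lower orthant $B$, we find $G^-,G^+\in\cG$ with $G^-\subset B\subset G^+$ and $\mu(G^+\setminus G^-)\le d/n$. Therefore
\[
\mu_n^Y(G^-)-\mu(G^-)-\frac dn\le\mu_n^Y(B)-\mu(B)\le\mu_n^Y(G^+)-\mu(G^+)+\frac dn .\qedhere
\]
\end{proof}

\begin{lemma}[Factorization]\label{lem:factor}
For some $D$, there are a Borel map $a\colon\R^d\to\R^D$ with at most $(2n)^d$ values and a map $b\colon\cG\to\R^D$ such that, for all $x\in\R^d$ and $G\in\cG$,
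\[
\one_G(x)=\ip{a(x)}{b(G)},
\qquad
\norm{a(x)}_2\le L^{d/2},
\qquad
\norm{b(G)}_2\le L^{d/2}.
\]
\end{lemma}

\begin{proof}
First let $d=1$. List the distinct grid half-lines as $\varnothing=G_0\subset G_1\subset\cdots\subset G_r=\R$, where $r<2n\le2^L$. Let $\rho(x)$ be the largest $j$ with $x\notin G_j$. Then $x\in G_j$ if and only if $\rho(x)<j$.

Write the integers $0,\ldots,r$ with $L$ binary digits, and compare them at the first digit where they differ. We have $\rho(x)<j$ exactly when there is a binary word $w$ such that $\rho(x)$ begins with $w0$ and $j$ begins with $w1$. Such a word is unique, being the longest common prefix. So the required identity holds for
\[
a(x)_w\coloneqq\one_{\{\rho(x)\text{ begins with }w0\}},
\qquad
b(G_j)_w\coloneqq\one_{\{j\text{ begins with }w1\}},
\]
where $w$ runs over the binary words of lengths $0,\ldots,L-1$. Each of these vectors has at most one nonzero entry for each length, so its norm is at most $\sqrt L$. The map $a$ depends only on $\rho$, so it is Borel and takes at most $2n$ values.

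For general $d$, take the tensor products of these vectors over the $d$ coordinates. Indicators, inner products and Euclidean norms all multiply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $a$ and $b$ from Lemma~\ref{lem:factor}, define
\[
v(x)\coloneqq\frac{a(x)-\int a\,d\mu}{2L^{d/2}},
\qquad
u_G\coloneqq\frac{b(G)}{L^{d/2}} .
\]
Let $U$ consist of the values of $v$ and the vectors $u_G$, $G\in\cG$. Then $U$ lies in the unit ball, $\abs{U}\le2(2n)^d$, and $\int v\,d\mu=0$. Moreover,
\begin{equation}\label{eq:identity}
\one_G(x)-\mu(G)=2L^d\ip{u_G}{v(x)}
\qquad\text{for all }x\in\R^d,\ G\in\cG .
\end{equation}
Apply Theorem~\ref{thm:walk} with
\[
\delta\coloneqq\frac mn,
\qquad
T\coloneqq\frac{8(d+2)\log(2n)}{\delta}\ge1 .
\]
On average, at most $\delta n=m$ points move. The event in \eqref{eq:walk} has probability at most
\[
2n\cdot2(2n)^d\cdot(2n)^{-d-2}=\frac1n .
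\]
Outside this event, averaging \eqref{eq:identity} over $x=Y_1,\ldots,Y_n$ gives $\abs{\mu_n^Y(G)-\mu(G)}\le2L^dT/n$ for all $G\in\cG$. On this event, the star discrepancy is still at most $1$. Hence, by Lemma~\ref{lem:grid},
\[
\E\sup_B\abs*{\mu_n^Y(B)-\mu(B)}
\le\frac{2L^dT}{n}+\frac dn+\frac1n
=\frac{16(d+2)L^d\log(2n)}{m}+\frac{d+1}{n}.
\]
Since $\log(2n)\le L$, $m\le n$ and $16(d+2)+d+1\le50d$, this is at most $50\,d\,L^{d+1}/m$.
\end{proof}

\end{document}
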